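# Local density approximation and critical temperature of confined attractive fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-dimensional attractive Hubbard model in a harmonic trap have been taken to show that the local density approximation (LDA) breaks down on the ring of half filling, and that half-filled physics cannot be realized in a trap. We prove that at every nonzero temperature this breakdown is a finite-size effect. At any coupling and filling, a local expectation value depends on the system beyond distance $R$ only through an inverse power of $R$. The LDA is therefore exact for all local observables in a wide trap, with a power-law error that is uniform over the cloud. On the half-filled ring, the degeneracy of charge and pair correlations is restored. We also prove that the critical temperature of the trap, defined by the loss of exponential decay of pair correlations, equals the supremum of the homogeneous critical temperatures over the chemical potentials present. Finally, a ring of normal fluid suppresses pair coherence across it exponentially in the trap size.

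## Introduction

Optical-lattice experiments are usually compared with the theory of uniform systems through the LDA, which assigns to each site the state of an infinite system at the local chemical potential. This presupposes that a small region forgets its distant surroundings. At high temperature, cluster expansions show that it does. At low temperature the assumption is much less clear, since correlations may decay slowly and competing orders may be selected from far away.

The attractive Hubbard model (AHM) on the square lattice is a demanding test. It is expected to have a Kosterlitz-Thouless (KT) superfluid phase when doped, while at half filling pairing is degenerate with a charge density wave. Assmann, Chiesa, Batrouni, Evertz and Scalettar [1] simulated it in a harmonic trap. On a $30\times30$ lattice they found that the LDA misrepresents the pair and charge correlations where the density passes through one. They concluded that the correlations of the half-filled model are never attained in a trap. From smaller lattices they estimated a critical temperature $T_c\simeq0.1$–$0.125\,t$ for the confined gas at $|U|=6t$.

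The present paper treats both questions rigorously, in the limit of large traps at fixed characteristic density. The main result is that the LDA is exact in this limit at every $T>0$, including on the half-filled ring (Theorems 1 and 2). This reverses the conclusion of Ref. [1] for wide traps. No assumption is made about the phase of the system. The second result is an exact formula for the critical temperature of the trap (Theorem 3).

The next section defines the model and establishes two tools. The LDA is then proved. After that we turn to the critical temperature and to coherence across a normal ring, and close with what remains open.

Earlier rigorous work on the LDA concerns mainly energies and free energies; see, for example, Ref. [2]. Locality of thermal states is known at high temperature or under an assumed decay of correlations [3]. For the classical plane rotator, correlation inequalities give uniqueness of the translation-invariant state [4]. For the quantum XY model, Heeney, Lis, Ryan and Ueltschi recently proved uniqueness of infinite-volume limits in the regime of exponential decay [5]. None of these results covers the AHM at low temperature. That a trapped gas first orders where its homogeneous counterpart does is a familiar expectation, used and tested for bosons and classical spins [6].

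Our starting point is the Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi [7], which covers the AHM in a pairing field. Lemma 1 is a version of it with complex hopping and operator insertions. Lemma 2 is the bound of McBryan-Spencer and Koma-Tasaki [8]. The new step is to combine them so that a boundary can be removed altogether, at the price of a small induced pair amplitude.

## Models and Analytical Approach

On a finite set of sites $\Lambda$, consider

$$
H=E(h)-\sum_iU_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\qquad E(a)=\sum_{ij\sigma}a_{ij}c^\dagger_{i\sigma}c_{j\sigma},\tag{1}
$$

with $h$ real symmetric and $U_i\ge0$. Brackets denote grand-canonical averages at $\beta=1/T<\infty$, and $O(\tau)=e^{\tau H}Oe^{-\tau H}$.

The case of interest is the $L\times L$ torus, with $L\ge 8$ even, nearest-neighbor hopping $-t$, $U_i=|U|$, and local chemical potentials $v_i=-h_{ii}$. The homogeneous model has $v_i\equiv\mu$. The trap has

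$$
v_i=\mu_i=\mu_0-V_{\rm trap}|i|^2,\qquad V_{\rm trap}=w/L^2,\tag{2}
$$

with half-integer coordinates in $(-L/2,L/2)$. Taking $L\to\infty$ at fixed $\mu_0$ and $w>0$ is the limit of constant characteristic density. Neighboring $\mu_i$ differ by at most $w/L$, and their values fill out the interval $I=[\mu_0-w/2,\mu_0]$.

With $\Delta_i=c_{i\downarrow}c_{i\uparrow}$, the correlators of Ref. [1] are

$$
c_{\rm pair}(i,j)=\langle\Delta_{i+j}\Delta_i^\dagger\rangle,\qquad c_{\rm charge}(i,j)=\langle n_{i+j}n_i\rangle-\langle n_{i+j}\rangle\langle n_i\rangle .
$$

For a real unit vector $u$, put $c_{u\sigma}=\sum_iu_ic_{i\sigma}$ and

$$
\Delta_u=c_{u\downarrow}c_{u\uparrow},\quad X_u=\Delta_u+\Delta_u^\dagger,\quad Z_u=E(uu^T)-1,\quad N_u=X_u+\mathrm iZ_u .
$$

The operators $X_u$ and $Z_u$ act as Pauli matrices on the empty and doubly occupied states of the orbital $u$, and vanish on its singly occupied states. Hence $N_u^2=0$ and $Z_u^3=Z_u$. In the occupation basis $H$, $\Delta_u$ and $Z_u$ are real matrices. For a set of sites $B$ we write $X_B=\sum_{i\in B}X_i$.

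The first tool is a positivity property. For complex symmetric matrices $a,p,q$, call

$$
\mathcal Q=E(a)+\sum_{ij}\left(p_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+q_{ij}c_{i\downarrow}c_{j\uparrow}\right)+\text{const}
$$

*accretive* if

$$
\begin{pmatrix}\operatorname{Re}q&-\mathrm i\operatorname{Im}a\\ \mathrm i\operatorname{Im}a&\operatorname{Re}p\end{pmatrix}\ge0 .\tag{3}
$$

The following operators, and their sums, are accretive:

- $E(a)$ for real symmetric $a$;
- $z\Delta_u$, $z\Delta_u^\dagger$ and $zN_u$ for $\operatorname{Re}z\ge0$;
- $bX_B-sE(k)$, if $k$ is real symmetric and supported on $B\times B$, and $\operatorname{Re}b\ge\|k\|\,|\operatorname{Im}s|$.

Let $\mathcal S$ be the closure of the set of finite products of factors $e^{\mathcal Q}$, with $\mathcal Q$ accretive, and $1+\lambda\Delta_i^\dagger\Delta_i$, with $\lambda\ge0$. Since $n_{i\uparrow}n_{i\downarrow}=\Delta_i^\dagger\Delta_i$ is a projector, the Trotter formula gives $e^{-\tau(H-\mathcal Q)}\in\mathcal S$ for $\tau\ge0$ and accretive $\mathcal Q$.

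**Lemma 1.** *If $W\in\mathcal S$ and $N$ is one of $\Delta_u,\Delta_u^\dagger,N_u$, then*

$$
\operatorname{Re}\left[\operatorname{Tr}(NW)\,\overline{\operatorname{Tr}W}\right]\ge0 .\tag{4}
$$

*Proof.* We first show that a finite product of the allowed factors has nonzero trace if one factor is $e^{\epsilon X_\Lambda}$ with $\epsilon>0$. The argument uses an indefinite quadratic form, as in Ref. [7], and an Asano contraction [9].

Suppose all factors are of the form $e^{\mathcal Q}$. In terms of $\psi=(c_\uparrow,c_\downarrow^\dagger)$, each exponent is $\psi^\dagger M\psi$ plus a constant, where

$$
M=\begin{pmatrix}a&p\\q&-a\end{pmatrix}.
$$

The trace is a nonzero multiple of $\det(1+P)$, with $P=\prod e^{M}$. Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrix in (3) is $\frac12(JM+M^\dagger J)$, so $e^{M^\dagger}Je^M\ge J$. This inequality is strict for $e^{\epsilon X_\Lambda}$. Thus $P^\dagger JP>J$, and $-1$ is not an eigenvalue of $P$.

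Now induct on the number of factors $1+\lambda\Delta_i^\dagger\Delta_i$. Replace one of them by $e^{z\Delta_i^\dagger}e^{z\Delta_i}$. The trace becomes a polynomial $f_0+f_1z+f_2z^2$ with no zero in $\operatorname{Re}z\ge0$, and the original trace is $f_0+\lambda f_2$. If $f_2=0$, this is nonzero. Otherwise $f_0/f_2$ is a product of two numbers in the open left half-plane. It cannot lie in $(-\infty,0]$, so again $f_0+\lambda f_2\ne0$.

For a finite product $W$, set $W_\epsilon=We^{\epsilon X_\Lambda}$. Since $e^{zN}=1+zN$, we have $\operatorname{Tr}W_\epsilon+z\operatorname{Tr}(NW_\epsilon)\neq0$ for $\operatorname{Re}z\ge0$. This implies (4) for $W_\epsilon$, and (4) is preserved under limits. ∎

The second tool is where two dimensions enter. Let $Q_R$ be the box $\|i\|_\infty\le R$ around a chosen site, with $R\ge1$. Call $H$ *planar in* $Q_R$ if $Q_R\subset\Lambda$ and every hopping term with an endpoint in $Q_R$ lies on a square-lattice bond and has $|h_{ij}|\le t$. Nothing is required of the potential or of the hopping elsewhere. For $0\le r\le R$ define

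$$
\alpha=\frac1{2+16\beta t},\qquad\varepsilon=\left(\frac{2r+1}{2R+1}\right)^{\alpha}.\tag{5}
$$

**Lemma 2.** *Let $H$ be planar in $Q_R$, let $b$ be real, and let $B$ contain no site with $\|i\|_\infty<R$. Let $O$ be supported in $Q_r$ and change the particle number by $2$ or by $-2$. Let $O'$ be supported outside $Q_R$, or be the identity. Then, for the Hamiltonian $H'=H-bX_B$ and $0\le\tau\le\beta$,*

$$
|\langle O(\tau)O'\rangle|\le\varepsilon\|O\|\|O'\|.
$$

*Proof.* Put $\gamma=2\alpha$ and $\Sigma=\sum_{m=r}^{R-1}(2m+1)^{-1}$. Define

$$
\phi_i=\pm\gamma\sum_{m=\max(r,\|i\|_\infty)}^{R-1}\frac1{2m+1}
$$

on $Q_R$, and $\phi_i=0$ elsewhere. Conjugate all operators in the trace by $\exp\sum_i\phi_in_i$. For the appropriate sign, $O$ is multiplied by $e^{-2\gamma\Sigma}$. The operators $O'$ and $X_B$ are unchanged.

Let $\tilde H$ be the conjugated $H'$, with Hermitian part $\operatorname{Re}\tilde H$. There are $4(2m+1)$ bonds between shells $m$ and $m+1$, and $\cosh x-1\le x^2$ for $|x|\le1$. Therefore

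$$
\|\operatorname{Re}\tilde H-H'\|\le2t\sum_{\langle ij\rangle}\left[\cosh(\phi_i-\phi_j)-1\right]\le8t\gamma^2\Sigma .
$$

The Trotter formula and Hölder's inequality give the Schatten-norm bound $\|e^{-\tau\tilde H}\|_{\beta/\tau}\le(\operatorname{Tr}e^{-\beta\operatorname{Re}\tilde H})^{\tau/\beta}$. A second use of Hölder's inequality bounds the correlator by $e^{-2\gamma\Sigma+8\beta t\gamma^2\Sigma}\|O\|\|O'\|$. Finally, $8\beta t\gamma\le1$ and $\Sigma\ge\frac12\ln\frac{2R+1}{2r+1}$. ∎

## Correlations and the Local Density Approximation

Let $\langle\cdot\rangle_R$ be the Gibbs state obtained by keeping only the terms of $H$ inside $Q_R$.

**Theorem 1.** *Let $H$ be planar in $Q_R$, and let $O$ be any operator supported on $n$ sites of $Q_r$, with $r\le R$. Then*

$$
|\langle O\rangle-\langle O\rangle_R|\le C_n\|O\|\left(\frac{2r+1}{2R+1}\right)^{\alpha}\ln\left[(2+\beta t)R\right].\tag{6}
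$$

*The constant $C_n$ depends only on $n$. In particular, the bound is independent of the interactions, the potential, and the system outside $Q_R$.*

The idea is to turn on a pairing field along the boundary of the box, cut the boundary bonds, and turn the field off again. Lemma 1 bounds the change of an observable along this path by the pair amplitude induced near the center. Lemma 2 shows that this amplitude is small.

*Proof.* **The path.** Let $E(k)$ be the hopping between $Q_R$ and its complement, and let $B$ be the set of endpoints of these bonds. Then $\|k\|\le2t$ and $|B|\le20R$. Define

$$
H(b,s)=H-(1-s)E(k)-bX_B .
$$

We have $H(0,1)=H$, while $H(0,0)$ gives the state $\langle\cdot\rangle_R$ in the box. Moreover, $e^{-\beta H(b,s)}\in\mathcal S$ whenever $\operatorname{Re}b\ge2t|\operatorname{Im}s|$.

Take real unit vectors $u_1,\dots,u_\ell$ supported on the $n$ given sites, and real numbers $|\theta_m|\le1/(3\ell)$. Set

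$$
G=e^{\theta_1Z_{u_1}}\cdots e^{\theta_\ell Z_{u_\ell}}\in\mathcal S .
$$

Write $G_m[A]$ for this product with $A$ inserted after the $m$th factor. Since $e^{1/3}<1.4$, we have $\|G-1\|\le0.4$ and $\|G_m[A]\|\le1.4\|A\|$. For real $b,s$, the average $\langle G\rangle_{b,s}$ is therefore a real number in $[0.6,1.4]$.

**Response is bounded by the pair amplitude.** Fix $m$ and consider

$$
F(b,s)=\frac{\operatorname{Tr}\,G_m[N_{u_m}]\,e^{-\beta H(b,s)}}{\operatorname{Tr}\,G\,e^{-\beta H(b,s)}} .
$$

For real $b,s$ we have $F=x+\mathrm iy$, with real

$$
x=\frac{\langle G_m[X_{u_m}]\rangle_{b,s}}{\langle G\rangle_{b,s}},\qquad y=\partial_{\theta_m}\ln\langle G\rangle_{b,s}.
$$

By Lemma 1 and cyclicity of the trace, $\operatorname{Re}F\ge0$ wherever $\operatorname{Re}b>2t|\operatorname{Im}s|$ and the denominator is nonzero.

Fix a real point with $b>0$. As a function of $b$ alone, $F$ is meromorphic on the disc of radius $b$ around that point. As a function of $s$ alone, it is meromorphic on the disc of radius $b/(2t)$. A meromorphic function with nonnegative real part has no poles. By the Schwarz lemma, on a disc of radius $\rho$ it satisfies $|F'|\le2\operatorname{Re}F/\rho$ at the center. Thus

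$$
|\partial_by|\le\frac{2x}{b},\qquad|\partial_sy|\le\frac{4tx}{b}.\tag{7}
$$

**The pair amplitude is small.** Let $0\le s\le1$. The operator $G_m[X_{u_m}]$ is a sum of two operators in $Q_r$ that change the particle number by $\pm2$, each of norm at most $1.4$. Lemma 2 gives $x\le5\varepsilon$.

Also, $x=0$ at $b=0$ by number conservation. Duhamel's formula gives $|\partial_b\langle A\rangle_{b,s}|\le2\beta|B|\,\|A\|$ for any $A$. Hence

$$
0\le x\le\min(5\varepsilon,\;100\beta Rb).\tag{8}
$$

Integrate (7) along the path $(b,s)=(0,1)\to(t,1)\to(t,0)\to(0,0)$. With $\ln_+=\max(\ln,0)$, this gives

$$
|y(0,1)-y(0,0)|\le20\varepsilon+4\int_0^t\min(5\varepsilon,100\beta Rb)\frac{db}b\le20\varepsilon\left[2+\ln_+\frac{20\beta tR}{\varepsilon}\right].
$$

Since $1/\varepsilon\le(2R+1)^{1/2}$, the right side is at most $C\mathcal E$. Here $C$ is absolute and $\mathcal E=\varepsilon\ln[(2+\beta t)R]$.

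This bounds each $\theta$-derivative of $\ln\langle G\rangle-\ln\langle G\rangle_R$, a function that vanishes at $\theta=0$. As $\sum_m|\theta_m|\le1/3$ and both averages are at most $1.4$, we obtain $|\langle G\rangle-\langle G\rangle_R|\le C\mathcal E$.

**All local observables.** From $Z_u^3=Z_u$ we have $Z_u=(e^{\theta Z_u}-e^{-\theta Z_u})/(2\sinh\theta)$. Taking $\theta=1/(3\ell)$ shows that the two averages of $Z_{u_1}\cdots Z_{u_\ell}$ differ by at most $C(3\ell)^\ell\mathcal E$.

These monomials, with the identity, span an algebra that contains $E(a)$ for every symmetric $a$ on the $n$ sites. Taking commutators, it contains $E(a)$ for every such matrix $a$. By skew Howe duality [10], the $E(a)$ generate all operators on these sites that commute with the $U(2)$ group of spin and phase rotations.

Both states are $U(2)$ invariant, so $O$ may be replaced by its group average. Expand this average in a fixed finite basis of monomials. The coefficients are bounded by $\|O\|$ times a constant depending only on $n$, which proves (6). ∎

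Theorem 1 shows that the homogeneous model has a thermodynamic limit $\omega_\mu$, the same for boxes and tori. It is translation invariant. It is also the limit obtained with any potential outside a growing box, including a checkerboard potential chosen to pin a charge density wave.

For potentials $v,v'$ on a box, Duhamel's formula gives

$$
|\langle O\rangle_{R,v}-\langle O\rangle_{R,v'}|\le2\beta\|O\|\sum_{j\in Q_R}|v_j-v_j'| .\tag{9}
$$

Together with (6), this implies that $\omega_\mu(O)$ is continuous in $\mu$. It also yields the LDA.

**Theorem 2.** *In the trap (2), let $i$ be any site, and let $O$ be supported on $n$ sites within $\|\cdot\|_\infty$-distance $r$ of $i$. Then, with a new constant $C_n$,*

$$
|\langle O\rangle_{\rm trap}-\omega_{\mu_i}(O)|\le C_n\|O\|\left\{(2r+1)^\alpha\ln[(2+\beta t)L]+\beta w\right\}L^{-1/(7+48\beta t)} .\tag{10}
$$

*If $\mu_{i_L}\to0$ along a sequence of sites $i_L$, the local state there converges to the half-filled state $\omega_0$. In particular, for every fixed $j\ne0$,*

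$$
\lim_{L\to\infty}c_{\rm charge}(i_L,j)=2(-1)^{j_x+j_y}\lim_{L\to\infty}c_{\rm pair}(i_L,j).\tag{11}
$$

*Proof.* Center the box at $i$ and take $R=\lfloor L^{1/(3+\alpha)}\rfloor$. If $r>R$, the bound is trivial. Otherwise apply (6) to the trap and to the homogeneous model at $\mu_i$.

In the box, $|\mu_j-\mu_i|\le2wR/L$. By (9), the two box averages differ by at most $36\beta wR^3\|O\|/L$. Both $(2R+1)^{-\alpha}$ and $R^3/L$ are at most $L^{-\alpha/(3+\alpha)}$, and $\alpha/(3+\alpha)=1/(7+48\beta t)$. This proves (10).

Convergence to $\omega_0$ follows from continuity in $\mu$. At $\mu=0$ the homogeneous model has pseudospin $SU(2)$ symmetry [11]. It gives $\omega_0(Z_0)=0$ and

$$
\omega_0(Z_0Z_j)=(-1)^{j_x+j_y}\omega_0(X_0X_j).
$$

For $j\neq0$, number conservation and reality give $\omega_0(X_0X_j)=2\omega_0(\Delta_j\Delta_0^\dagger)$. This is (11). ∎

The profiles of $c_{\rm pair}$ and $c_{\rm charge}$ thus converge uniformly to their LDA curves. Any dip or peak that those curves have at half filling appears in a sufficiently wide trap, even though the half-filled region is only a line.

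The error in (10) also tends to zero if $T$ decreases with $L$, provided $(T/t)\ln L/\ln\ln L\to\infty$. The exponent is not optimal, and at $\beta t=9$ it gives no information about $L=30$. The theorem is therefore compatible with the data of Ref. [1]. What it excludes is their extrapolation to all traps.

## Finite-Size Limit and Critical Temperature

The critical temperature depends on correlations at arbitrarily long distances, so it does not follow from Theorem 2 alone. For real unit vectors $u,u'$, define the static pair correlator and its square root,

$$
p_{uu'}=\frac1\beta\int_0^\beta\langle\Delta_u(\tau)\Delta_{u'}^\dagger\rangle\,d\tau,\qquad g_{uu'}=\sqrt{p_{uu'}} .
$$

Transposition shows that $p$ is symmetric. The next lemma says that $g$ responds to a perturbation no more strongly than a one-particle resolvent does. Its proof uses the Rayleigh inequality for stable polynomials [12].

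**Lemma 3.** *For the Hamiltonian (1), the integrand of $p_{uu'}$ is nonnegative. Along the family $H-sZ_u$, the function $g_{ij}$ is Lipschitz in $s$, and almost everywhere*

$$
|\partial_sg_{ij}|\le\beta\,g_{iu}\,g_{uj}.\tag{12}
$$

*Proof.* With time ordering understood, put

$$
\kappa_1=\langle\Delta_i(\tau)\Delta_j^\dagger(0)\rangle,\quad\kappa_2=\langle\Delta_i(\tau)\Delta_u^\dagger(\tau')\rangle,\quad\kappa_3=\langle\Delta_u(\tau')\Delta_j^\dagger(0)\rangle,
$$

$$
m=\langle Z_u\rangle,\qquad\Theta=\langle\Delta_i(\tau)Z_u(\tau')\Delta_j^\dagger(0)\rangle .
$$

All these numbers are real. Insert $1+z\Delta_j^\dagger$ at time $0$ and $1+\mathrm iyN_u$ at time $\tau'$ into the thermal trace, with $z>0$ and $y$ real. Cutting the trace at time $\tau$ gives an operator $W\in\mathcal S$. After division by the partition function, number conservation gives

$$
\operatorname{Tr}W=1-ym+\mathrm iyz\kappa_3,\qquad\operatorname{Tr}(\Delta_iW)=\mathrm iy\kappa_2+z(\kappa_1-y\Theta).
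$$

Lemma 1 now states that

$$
(1-ym)(\kappa_1-y\Theta)+y^2\kappa_2\kappa_3\ge0\qquad\text{for all real }y.
$$

At $y=0$ we get $\kappa_1\ge0$, and the same argument applies with any real orbitals in place of $i,j$. The discriminant in $y$ is nonpositive, which gives

$$
|\Theta-m\kappa_1|\le2\sqrt{\kappa_1\kappa_2\kappa_3}.
$$

By Duhamel's formula, $\partial_sp_{ij}=\beta^{-1}\iint(\Theta-m\kappa_1)\,d\tau\,d\tau'$. We have $\iint\kappa_1\kappa_3=\beta^2p_{ij}p_{uj}$ and $\iint\kappa_2=\beta^2p_{iu}$. The Cauchy-Schwarz inequality therefore gives $|\partial_sp_{ij}|\le2\beta g_{ij}g_{iu}g_{uj}$. Apply this to $\sqrt{p_{ij}+\epsilon}$ and let $\epsilon\to0$. ∎

Let $d(i,j)$ be the graph distance on the torus. Call a sequence of potentials, one for each $L$, *normal* at temperature $T$ if

$$
g_{ij}\le Ke^{-d(i,j)/\xi}
$$

with $K,\xi$ independent of $L$. Call $\mu$ normal if the constant potential $\mu$ is normal. Define $T_c(\mu)$ and $T_c^{\rm trap}$ as the suprema of the temperatures at which the homogeneous model and the trap are not normal, with $\sup\emptyset=0$. This is the usual definition by divergence of the correlation length.

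**Theorem 3.** *At every $T>0$, the trap is normal if and only if every $\mu\in I$ is normal. Consequently,*

$$
T_c^{\rm trap}=\sup_{\mu\in I}T_c(\mu).\tag{13}
$$

*Furthermore, with $S(\mu)=\sum_j\omega_\mu(\Delta_j\Delta_0^\dagger)\in[0,\infty]$,*

$$
\liminf_{L\to\infty}\frac1{L^2}\sum_{i,j}c_{\rm pair}(i,j)\ge\int_{[-1/2,1/2]^2}S(\mu_0-w|x|^2)\,d^2x .\tag{14}
$$

*If the trap is normal, the limit exists, is finite, and equals the integral.*

*Proof.* Call a potential *slow* if its values lie in $I$ and neighboring values differ by at most $w/L$. Convex combinations of slow potentials are slow. Define the submultiplicative norm

$$
\|g\|_a=\max_i\sum_je^{ad(i,j)}g_{ij},\qquad a\ge0 .
$$

Along $v^s=(1-s)v^0+sv^1$, with $\max_i|v^1_i-v^0_i|\le D$, Lemma 3 gives

$$
g_{ij}(s)\le g_{ij}(0)+\beta D\int_0^s\sum_kg_{ik}(s')g_{kj}(s')\,ds' .\tag{15}
$$

Comparison with the equation $f'=\beta Df^2$ yields

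$$
\|g(1)\|_a\le2\|g(0)\|_a\qquad\text{if}\quad2\beta D\|g(0)\|_a\le1.\tag{16}
$$

**Local convergence.** Suppose slow potentials satisfy $v_{i_L}\to\mu$. We claim that $g_{i_L,i_L+j}$ converges to a limit $g^\mu_j$ that depends only on $\mu$ and $j$.

By (6) and (9), the local states converge to $\omega_\mu$. For bounded finite-range interactions, the real-time evolution of a local even operator is approximated in norm by its evolution in a large box, uniformly in the volume [13]. Hence $\langle\Delta_{i_L}(\tau)\Delta^\dagger_{i_L+j}\rangle$ converges on both edges of the strip $0\le\operatorname{Re}\tau\le\beta$, to limits determined by $\mu$. These functions are analytic and bounded by one. The Poisson formula and dominated convergence give convergence inside the strip, and then convergence of $p$. This proves the claim. By compactness of $I$, the convergence is uniform over slow potentials and sites.

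**Propagation of exponential decay.** Assume that

$$
A_\infty:=\sup_{\mu\in I}\sum_jg_j^\mu<\infty ,\tag{17}
$$

and that one sequence $v^0$ of slow potentials is normal. We show that any other such sequence $v^1$ is normal. Take $D=w/2$ and put

$$
A(s)=\|g(s)\|_0,\qquad Y(s)=\max_i\sum_j\left(e^{ad(i,j)}-1\right)g_{ij}(s).
$$

From (15) and the triangle inequality,

$$
Y(s)\le Y(0)+\beta D\int_0^s(2AY+Y^2)\,ds' .\tag{18}
$$

Since $v^0$ is normal, we can fix $a>0$ so small that $Y(0)\le\frac14e^{-\beta D(2A_\infty+3)}$ for all $L$. Then fix $r$ with $e^{ar}\ge2$.

If $Y(s)\le\frac12$, sites with $d(i,j)>r$ contribute at most $\frac12$ to $\sum_jg_{ij}(s)$. By local convergence, the remaining sites contribute at most $A_\infty+\frac12$ once $L$ is large, uniformly in $i$ and $s$. Thus $Y(s)\le\frac12$ implies $A(s)\le A_\infty+1$.

As long as $Y\le\frac12$, Grönwall's inequality applied to (18) then gives $Y\le\frac14$. Since $Y$ is continuous in $s$, it never reaches $\frac12$. Hence $\|g(1)\|_a\le A_\infty+2$ for large $L$. Because $g_{ij}\le1$, the finitely many remaining sizes only change the prefactor, and $v^1$ is normal.

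**The two implications.** Suppose every $\mu\in I$ is normal. By (16) with $a=0$, each $\mu$ has a neighborhood on which $\|g\|_0$ is bounded uniformly in $L$. Fatou's lemma and compactness give (17). Take $v^0$ constant and $v^1$ the trap.

Conversely, suppose the trap is normal. Every $\mu\in I$ is a limit of values $\mu_{i_L}$. By local convergence, $g^\mu_j$ inherits the exponential bound of the trap, so (17) holds. Take $v^0$ to be the trap and $v^1\equiv\mu$. This proves the equivalence, and (13) follows.

**The structure factor.** For fixed $j$, Theorem 2 gives

$$
L^{-2}\sum_ic_{\rm pair}(i,j)\to\int\omega_{\mu_0-w|x|^2}(\Delta_j\Delta_0^\dagger)\,d^2x .
$$

All terms are nonnegative, so Fatou's lemma proves (14).

The function $\langle\Delta_{i+j}(\tau)\Delta_i^\dagger\rangle$ is nonnegative and equals $c=c_{\rm pair}(i,j)$ at $\tau=0$. Its Lipschitz constant is at most $\lambda=\sup_{L,i}\|[H,\Delta_i]\|<\infty$. Therefore

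$$
\beta p_{i+j,i}\ge\min\left(\frac{\beta c}2,\frac{c^2}{2\lambda}\right).
$$

In a normal trap, $c_{\rm pair}$ thus decays exponentially, and dominated convergence gives equality. ∎

By (13), confinement does not lower the highest available critical temperature. If the homogeneous model has a KT phase with $S(\mu)=\infty$ on a subinterval of $I$, then (14) forces the pair structure factor per site of the trap to diverge.

Simulations of the homogeneous model report a broad maximum $T_c\approx0.16\,t$ near $|U|/t=5\pm1$ and filling $0.8$ [14]. The density profile shown in Ref. [1] includes this filling. If that numerical value is accurate, (13) places the critical temperature of such a trap near $0.16\,t$, above the estimate of Ref. [1].

It remains to ask whether pair coherence can extend across a ring that is normal according to the LDA.

**Theorem 4.** *Let $\mu_*$ be an interior point of $I$ that is normal at temperature $T$. For each $\delta>0$ there is $c>0$ such that, for large $L$,*

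$$
p_{ij}\le e^{-cL}\qquad\text{whenever }\mu_i>\mu_*+\delta\text{ and }\mu_j<\mu_*-\delta .
$$

*No assumption is made about the other chemical potentials in $I$.*

*Proof.* It suffices to consider small $\delta$. By (16), there are $a,K>0$ such that $\|g\|_a\le K$ for every potential within $\delta$ of $\mu_*$. Let $v^0$ be the trap potential clipped to $[\mu_*-\delta,\mu_*+\delta]$.

Divide the torus into the annulus $|\mu_i-\mu_*|\le\delta$, the inner region, and the outer region. Let $\mathcal D_+$ and $\mathcal D_-$ be the inner and outer regions together with their neighboring sites. Their distance is at least $2\delta L/w-2$. Hence

$$
\Gamma=\max_{i\in\mathcal D_+,\,j\in\mathcal D_-}g_{ij}
$$

is exponentially small in $L$ for $v^0$.

Pass from $v^0$ to the trap in three stages. Turn off the bonds leaving the annulus, change the potential outside it, and turn those bonds on again. In the middle stage the three regions are independent and conserve their particle numbers separately. Thus $g$ vanishes between different regions and is unchanged within the annulus, so $\Gamma$ is constant.

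For the other two stages, let $u_\pm=(e_k\pm e_l)/\sqrt2$, where $e_k$ is the orbital at site $k$. The hopping on a bond $kl$ is $-t(Z_{u_+}-Z_{u_-})$. Since $\Delta_{u_+}+\Delta_{u_-}=\Delta_k+\Delta_l$, positivity gives $g_{iu_\pm}\le g_{ik}+g_{il}$. If $s\in[0,1]$ multiplies the hopping on the cut bonds, Lemma 3 yields

$$
|\partial_sg_{ij}|\le2\beta t\sum_{\text{cut bonds }kl}(g_{ik}+g_{il})(g_{kj}+g_{lj}).
$$

Each cut bond lies in $\mathcal D_+$ or in $\mathcal D_-$. For $i\in\mathcal D_+$ and $j\in\mathcal D_-$, one of the two factors is therefore at most $2\Gamma$.

Lemma 2 gives $g_{ik}\le C(1+d(i,k))^{-\alpha/2}$ throughout the interpolation. The cut bonds lie along two circles, so $O(d+1)$ of them are within distance $d$ of any site. The other factor thus sums to $O(L^{1-\alpha/2})$. By Grönwall's inequality, $\Gamma$ grows by at most $\exp(CL^{1-\alpha/2})$, which does not offset its initial exponential smallness. ∎

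The half-filled model is generally expected to be normal at every $T>0$. The analogous statement for the classical Heisenberg model was recently proved [15], but we do not prove it for the AHM. At any temperature where it holds, Theorem 4 shows that the half-filled ring separates a wide cloud into two mutually incoherent parts. The penetration of the ring by the superfluid, suggested in Ref. [1], is then also a finite-size effect.

## Conclusions

At any nonzero temperature, the two-dimensional AHM forgets its distant surroundings at least at a power-law rate, whatever the coupling and potential. The LDA is therefore asymptotically exact throughout a wide trap, and the half-filled state with its charge-pair degeneracy is realized on the ring of unit density. The critical temperature of the trap is the supremum of the homogeneous values over its range of chemical potentials.

Several questions remain open. We have not proved that a KT phase exists, so (13) relates critical temperatures without showing that they are positive. The exponent in (10) is too small to predict the trap size at which the half-filled features emerge. It also vanishes as $T\to0$, so the breakdown of the LDA proposed in Ref. [1] may still occur in the ground state.
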